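\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pts}{\mathfrak a}

\begin{document}

\title{Cycles of higher order and a criterion for a monomial ideal to have a linear resolution over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}
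\maketitle

\begin{abstract}
Connon and Faridi showed that a linear resolution in characteristic $2$ forces an associated $d$-dimensional complex to be $d$-chorded. We introduce $d$-cycles of higher order and obtain a condition of the same kind which is necessary and sufficient, over any field and for every $d$. It is equivalent to a single counting identity. By the same method we determine, in deterministic polynomial time, all characteristics in which a monomial ideal has a linear resolution or is componentwise linear. We also show that the minimal obstructions of highest order are the neighborly homology spheres of dimension $2d-1$. Finally, we prove that cubic ideals with linear resolutions over all fields cannot be classified by locally checked elimination orderings or in monadic second-order logic.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $\Gamma$ be a pure $d$-dimensional simplicial complex on $n$ vertices, with $d\geq 1$, and let $I(\Gamma)$ be the ideal generated by the square-free monomials of degree $d+1$ which do not correspond to faces of $\Gamma$. Every square-free monomial ideal generated in degree $d+1$ arises in this way. For $d=1$, Fr\"oberg \cite{Fr90} proved that $I(\Gamma)$ has a linear resolution exactly when the graph $\Gamma$ is chordal. For larger $d$ many notions of chordality are known to be sufficient but not necessary. See \cite{BYZ17}, \cite{Em10}, \cite{Wood11}, and the recent account \cite{BP26}.

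In the opposite direction, the main theorem of Connon and Faridi \cite{CF13} says that if $I(\Gamma)$ has a linear resolution over a field $k$, then $\Gamma$ is orientably-$d$-cycle-complete, and is $d$-chorded if $k$ has characteristic $2$. The converse fails. The same authors later obtained an equivalence in characteristic $2$ by asking for chords in all higher dimensions of the $d$-closure of $\Gamma$ \cite{CF15}. Adiprasito, Nevo and Samper \cite{ANS16} showed that, over any field, it is enough to examine the homology of the $2^n$ induced subcomplexes of the closure in dimensions $d,\ldots,2d-1$, and that the bound $2d-1$ cannot be lowered. The problem of classifying linear resolutions over all fields combinatorially is raised in \cite{CF13} and \cite{BYZ17}, and Dao and Eisenbud \cite{DE22} ask about the computational cost of checking linearity.

We show that the $d$-chains of $\Gamma$ already decide the matter. Give the vertices distinct {\bf weights} $t_v\in k$, enlarging $k$ if necessary, and let $\partial_j$ be the boundary map in which deleting the vertex $v$ contributes an extra factor $t_v^j$. A $d$-chain killed by $\partial_0,\ldots,\partial_{s-1}$ is a {\bf $d$-cycle of order $s$}. The smallest of these have $d+1+s$ vertices and are called {\bf complete}. We say that $\Gamma$ is {\bf $d$-chorded of order $s$} if each of its larger cycles of order $s$ splits, within $\Gamma$, into cycles of order $s$ on proper subsets of its vertices.

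\begin{thm} \label{thm:main}
For any field $k$ and any distinct weights in $k$, the following are equivalent.
\begin{enumerate}
\item $I(\Gamma)$ has a linear resolution over $k$.
\item $\Gamma$ is $d$-chorded of order $s$ for $s=1,\ldots,d$.
\item For every $s\geq 1$, the space $Z_s(\Gamma)$ of $d$-cycles of order $s$ in $\Gamma$ is spanned by complete cycles of $\Gamma$.
\item $\sum_{s\geq 1}\dim Z_s(\Gamma)$ equals the number of boundaries of $(d+1)$-simplices contained in $\Gamma$.
\end{enumerate}
None of the orders in condition 2 can be omitted.
\end{thm}

The theorem of \cite{CF13} follows from the case $s=1$ of the implication $1\Rightarrow 2$, and for $d=1$ the equivalence $1\Leftrightarrow 2$ is Fr\"oberg's theorem. Conditions 3 and 4 do not mention induced subcomplexes, and condition 4 requires fewer than $n$ ranks. The method also applies to ideals which are neither square-free nor generated in one degree, and it can treat all fields at once.

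\begin{thm} \label{thm:algorithm}
There is a deterministic polynomial-time algorithm which, given the generators of a monomial ideal $I$, computes an integer $\nu(I)\geq 0$ such that $I$ is componentwise linear over a field $k$ if and only if $\nu(I)\neq 0$ in $k$. In particular, if $I$ is generated in one degree, it has a linear resolution over all fields if and only if $\nu(I)=1$.
\end{thm}

Here neither the number of variables nor the degrees are fixed. It follows that the Cohen-Macaulay property of a complex of unbounded dimension can be decided in polynomial time from its list of facets. We know of no earlier polynomial bound for either problem.

Next, we replace the top dimension in the theorem of \cite{ANS16} by a family of forbidden induced subcomplexes. For $d=1$ these are the chordless cycles.

\begin{thm} \label{thm:spheres}
Let $\Delta$ be the $d$-closure of $\Gamma$. Then $I(\Gamma)$ has a linear resolution over $k$ if and only if no induced subcomplex of $\Delta$ has non-zero homology over $k$ in any of the dimensions $d,\ldots,2d-2$, and none is a $(2d-1)$-dimensional $k$-homology sphere.

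In particular, for $d=2$ and $k$ of characteristic $2$, the ideal $I(\Gamma)$ has a linear resolution if and only if $\Gamma$ is $2$-chorded and no induced subcomplex of $\Delta$ is a closed $3$-manifold.
\end{thm}

The criteria above use linear algebra. One might hope that over all fields they could be replaced by an elimination ordering, or by conditions on sets of faces such as connectedness and parity. Our last theorem rules out two precise versions of this hope, both of which are realized for graphs. The terms are defined in Section \ref{sec:no_local}.

\begin{thm} \label{thm:no_local}
Let $\mathcal C$ be the class of pure $2$-dimensional complexes $\Gamma$ for which $I(\Gamma)$ has a linear resolution over all fields.
\begin{enumerate}
\item $\mathcal C$ is not definable in counting monadic second-order logic.
\item For any local criterion describing $\mathcal C$ there is a $c>0$ such that, for infinitely many $n$, some member of $\mathcal C$ with $n$ vertices requires a label of at least $cn$ bits.
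\end{enumerate}
\end{thm}

Several of our tools come from earlier work. Common kernels of generic boundary maps appear in Kalai's hyperconnectivity and algebraic shifting \cite{Ka85,Ka02}, and Adiprasito \cite{Ad17} studied chordality through stress spaces. Our counting argument is a form of Cartan's test and of the Bayer--Stillman criterion \cite{BaSt87,Se09}. Related criteria for componentwise linearity, using generic initial ideals, are given in \cite{AHH00,NR15}. What matters here is that arbitrary distinct weights can take the place of generic coordinates, and that the resulting ranks count cycles of $\Gamma$. The local cohomology computation in Proposition \ref{prop:homology} is of a kind going back to Schenzel \cite{Sch81}. Amelotte and Briggs \cite{AB25} show that the homology spheres with almost linear resolutions are the odd-dimensional neighborly ones, whereas in Theorem \ref{thm:spheres} being a sphere is a conclusion. A similar use of Boij--S\"oderberg theory occurs in \cite{DE22}.

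Section \ref{sec:prelim} collects the results that we quote. We introduce cycles of higher order in Section \ref{sec:cycles}, count them in Section \ref{sec:counting}, and compare them with homology in Section \ref{sec:homology}. Theorems \ref{thm:main} and \ref{thm:spheres} are proved in Section \ref{sec:criterion}, Theorem \ref{thm:algorithm} in Section \ref{sec:cwl}, and Theorem \ref{thm:no_local} in Section \ref{sec:no_local}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Simplicial complexes and their ideals}

Let $V=\{1,\ldots,n\}$ and $R=k[x_1,\ldots,x_n]$, with graded maximal ideal $\mm$, and write $x^A=\prod_{v\in A}x_v$. Homology has coefficients in $k$ unless stated otherwise. We regard $\Gamma$ as a family of $d$-faces on $V$, allowing vertices that lie in none of them. For $W\subseteq V$, the $d$-faces contained in $W$ form $\Gamma_W$, with vertex set $W$. We set
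\[
 m=d+1,\qquad D=n-m,\qquad \A=\{A\subseteq V: |A|=m,\ A\notin\Gamma\},
\]
so that $I=I(\Gamma)=(x^A: A\in\A)$.

The {\bf $d$-closure} $\Delta=\Delta_d(\Gamma)$ consists of the subsets of $V$ containing no member of $\A$. Its Stanley-Reisner ideal is $I$, and the closure of $\Gamma_W$ is the induced subcomplex $\Delta_W$. We write $f(\Gamma)$ for the number of $(d+1)$-faces of $\Delta$. This is the number appearing in condition 4 of Theorem \ref{thm:main}.

We call $\Gamma$ {\bf linear} if $I$ has a linear resolution over $k$, that is, if $\reg R/I\leq d$. This includes the case $I=0$ and depends only on the characteristic of $k$. Hochster's formula \cite[Theorem 5.5.1]{BH98} states that
\begin{equation} \label{eq:hochster}
 \beta_{i,j}(R/I)=\sum_{|W|=j}\dim\tilde H_{j-i-1}(\Delta_W).
\end{equation}
Thus $\Gamma$ is linear if and only if $\tilde H_\ell(\Delta_W)=0$ for all $\ell\geq d$ and all $W$. We call $\Gamma$ {\bf nearly linear} if $\Gamma_W$ is linear for every $W\neq V$, and a {\bf minimal obstruction} if it is nearly linear but not linear.

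A {\bf $k$-homology sphere} is a pure complex in which the link of every face, including the empty face, has the $k$-homology of a sphere of its own dimension. These are exactly the Gorenstein complexes over $k$ which are not cones \cite[Theorem II.5.1]{St96}. A complex is {\bf $d$-neighborly} if any $d$ of its vertices form a face.

\subsection{Results from commutative algebra}

The Alexander dual of $I$ is $J=(x^{V\setminus K}:K\in\Delta)$. If $I\neq 0$, then $R/J$ has Krull dimension $D$. Hochster's formula for local cohomology \cite[Theorem 5.3.8]{BH98} and Alexander duality give the following.

\begin{thm}[Hochster] \label{thm:local_coh}
For $\mathbf a\in\Z^n$, the space $H^j_\mm(R/J)_{\mathbf a}$ is zero unless $\mathbf a\leq 0$ and the set $W=\{v: a_v=0\}$ is not a face of $\Delta$. In that case it has the same dimension as $\tilde H_{n-j-2}(\Delta_W)$.
\end{thm}

If $M$ is a finitely generated graded module and $\theta$ is a linear form such that $0:_M\theta$ has finite length, then by \cite[Proposition 20.20]{Eis95}
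\begin{equation} \label{eq:reg}
 \reg M=\max\{\reg(0:_M\theta),\ \reg M/\theta M\}.
\end{equation}

For a sequence $\delta=(0=\delta_0<\delta_1<\cdots<\delta_p)$, the {\bf pure table} $\pi(\delta)$ has entry $\prod_{j\neq 0,i}\delta_j/|\delta_j-\delta_i|$ in position $(i,\delta_i)$ for $0\leq i\leq p$, and zeros elsewhere. Its entry in position $(0,0)$ is $1$, and the polynomial $\sum(-1)^i\pi(\delta)_{i,j}z^j$ vanishes to order $p$ at $z=1$.

\begin{thm}[Boij--S\"oderberg \cite{BS12}, Eisenbud--Schreyer \cite{ES09}] \label{thm:BS}
For a proper graded ideal $I$, the Betti table of $R/I$ is a convex combination of pure tables.
\end{thm}

\section{$d$-cycles of higher order} \label{sec:cycles}

Fix distinct weights $t_1,\ldots,t_n\in k$. For $j\geq 0$ define
\[
 \partial_j[v_0,\ldots,v_\ell]=\sum_{i=0}^{\ell}(-1)^i\,t_{v_i}^{\,j}\,[v_0,\ldots,\widehat{v_i},\ldots,v_\ell],
\]
where $t_v^0=1$. The subscript records the exponent, so $\partial_0$ is the usual boundary map in every dimension. If chains are identified with elements of the exterior algebra of $k^n$, then $\partial_j$ is contraction with the functional $u\mapsto\sum_v t_v^ju_v$. Hence these maps anticommute and have square zero.

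\begin{definition}[{\bf cycle of order $s$, complete cycle}]
For $s\geq 1$, let $Z_s(\Gamma)$ be the space of $d$-chains of $\Gamma$ killed by $\partial_0,\ldots,\partial_{s-1}$. Its elements are the {\bf $d$-cycles of order $s$}. If $K\in\Delta$ has $m+s$ vertices, the {\bf complete cycle} on $K$ is
\[
 \gamma_K=\partial_{s-1}\cdots\partial_1\partial_0[K]\in Z_s(\Gamma).
\]
The span of these complete cycles is denoted by $B_s(\Gamma)$.
\end{definition}

Up to sign, the coefficient of a $d$-face $A\subseteq K$ in $\gamma_K$ is the Vandermonde determinant of the weights on $K\setminus A$. So every $d$-face on $K$ occurs in $\gamma_K$.

It is useful to translate cycles into polynomials. Let $P$ be the polynomial ring, in $m+1$ variables, whose linear forms are the linear functionals on the space of polynomials $p(T)$ of degree at most $m$. Put
\[
 \lambda_v(p)=p(t_v),\qquad F_K=\prod_{v\in V\setminus K}\lambda_v,\qquad p_A(T)=\prod_{a\in A}(T-t_a).
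\]
For $|A|=m$ we have $F_K(p_A)\neq 0$ if and only if $A\subseteq K$. Let $\pts\subseteq P$ be the homogeneous ideal of the points $p_A$ with $A\in\A$, and let $h(j)=\dim(P/\pts)_j$.

Let $\mathcal S_j$ be the space of symmetric polynomials in $T_1,\ldots,T_m$ of degree at most $j$ in each variable. By the fundamental theorem on symmetric polynomials, evaluation at $\prod_i(T-T_i)$ is an isomorphism $P_j\to\mathcal S_j$. Thus $h(j)$ is the rank of the evaluation of $\mathcal S_j$ at the tuples $t_A=(t_a)_{a\in A}$, $A\in\A$. The forms $F_A$ have degree $D$ and separate the points, and the leading coefficient vanishes at none of the points. Therefore
\begin{equation} \label{eq:h_stable}
 h(j)=|\A|\quad\text{for } j\geq D.
\end{equation}

\begin{lem}[{\bf Cycles are forms vanishing on points}] \label{lem:dictionary}
If $s>D$ then $Z_s(\Gamma)=0$. If $1\leq s\leq D$ there is an isomorphism $\pts_{D-s}\to Z_s(\Gamma)$ which sends $F_K$ to a non-zero multiple of $\gamma_K$ for each $K\in\Delta$ with $|K|=m+s$. In particular
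\[
 \dim Z_s(\Gamma)=\binom{n-s}{m}-h(D-s).
\]
\end{lem}

\begin{proof}
Set $c_v=\prod_{w\neq v}(t_v-t_w)^{-1}$. By Lagrange interpolation,
\begin{equation} \label{eq:lagrange}
 \sum_v c_v\,g(t_v)=0\quad\text{whenever }\deg g\leq n-2.
\end{equation}
We may assume $s\leq n$. The functionals defining $\partial_0,\ldots,\partial_{s-1}$ are independent, so by \eqref{eq:lagrange} their common kernel is
\[
 U=\{(c_vg(t_v))_v:\deg g<n-s\}.
\]
Extending the functionals to a basis of the dual space shows that the cycles of order $s$ in the complete complex on $V$ form $\bigwedge^mU$. This space is zero for $s>D$ and one-dimensional for $s=D$.

Let $s\leq D$. The coefficient of $[a_1,\ldots,a_m]$ in the wedge product of the vectors given by $g_1,\ldots,g_m$ is $c_{a_1}\cdots c_{a_m}\det(g_i(t_{a_l}))$. The map
\[
 g_1\wedge\cdots\wedge g_m\longmapsto \det(g_i(T_l))\Big/\prod_{i<l}(T_l-T_i)
\]
sends the basis of wedge products of monomials to the basis of Schur polynomials of $\mathcal S_{D-s}$. We obtain an isomorphism $\psi:P_{D-s}\to\bigwedge^mU$ such that the coefficient of $[A]$ in $\psi(F)$ is $F(p_A)$ times a non-zero constant depending only on $A$. Hence $\psi(F)$ is supported on $\Gamma$ exactly when $F\in\pts$.

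Finally, $\psi(F_K)$ is non-zero and supported on $K$. By the first paragraph, applied to the vertex set $K$, it is a multiple of $\gamma_K$.
\end{proof}

Applied to induced subcomplexes, the lemma shows that a non-zero cycle of order $s$ has at least $m+s$ vertices, with equality only for multiples of complete cycles.

\begin{definition}[{\bf $d$-chorded of order $s$}]
The complex $\Gamma$ is {\bf $d$-chorded of order $s$} if every $z\in Z_s(\Gamma)$ with more than $m+s$ vertices is a sum of elements of $Z_s(\Gamma)$ whose vertex sets are proper subsets of the vertex set of $z$.
\end{definition}

By induction on the number of vertices, this is equivalent to
\begin{equation} \label{eq:chorded}
 Z_s(\Gamma_W)=B_s(\Gamma_W)\quad\text{for all }W\subseteq V.
\end{equation}

\begin{remark} \label{rem:order_one}
For $s=1$, condition \eqref{eq:chorded} says that $\tilde H_d(\Delta_W)=0$ for all $W$. In characteristic $2$ this is equivalent to being $d$-chorded, by \cite[Proposition 5.8 and the proof of Theorem 6.1]{CF13}. Over any field it implies that the vertex set of an orientable $d$-dimensional cycle carries the boundary of a $(d+1)$-simplex, and so $\Gamma$ is orientably-$d$-cycle-complete.
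\end{remark}

\begin{example}
Let $I=(x_1x_2x_3,\,x_4x_5x_6)$. The complex $\Gamma$ is $2$-chorded although it is not linear \cite{CF15}. Lemma \ref{lem:dictionary} gives $\dim Z_2(\Gamma)=4-2=2$. On the other hand $B_2(\Gamma)=0$, because any five vertices contain a member of $\A$. Thus the cycles of order $2$ detect the failure.
\end{example}

\section{Counting cycles} \label{sec:counting}

Given non-zero $c_1,\ldots,c_n\in k$, define
\[
 \theta_j=\sum_v c_vt_v^{\,j-1}x_v\quad(1\leq j\leq n),\qquad M^{(i)}=M/(\theta_1,\ldots,\theta_i)M .
\]
The next lemma says that these forms are as good as generic ones for all multigraded modules. Degrees and regularity refer to the standard grading.

\begin{lem}[{\bf Cartan's test with arbitrary weights}] \label{lem:cartan}
Let $M$ be a finitely generated $\Z^n$-graded $R$-module.
\begin{enumerate}
\item The Koszul homology $H_a(\theta_1,\ldots,\theta_i;M)$ has finite length for all $a\geq 1$ and all $i$.
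\item If $M$ has a presentation with generators in degrees at most $q-1$ and relations in degrees at most $q$, then
\[
 \dim M_{q+1}\leq\sum_{i=0}^{n-1}\dim M^{(i)}_q,
\]
with equality if and only if $\reg M\leq q-1$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The module $M$ has a finite filtration whose quotients are shifts of rings $k[x_v:v\in\sigma]$ with $\sigma\subseteq V$, so it suffices to treat such a ring. By the Vandermonde determinant, the images of $\theta_1,\ldots,\theta_i$ are independent if $i\leq|\sigma|$, and they span all linear forms if $i\geq|\sigma|$. In the first case they form a regular sequence. In the second case the Koszul homology is killed by $\mm$.

2. Let $L^{(i)}$ be the kernel of multiplication by $\theta_{i+1}$ on $M^{(i)}$. Up to a shift it is a quotient of $H_1(\theta_1,\ldots,\theta_{i+1};M)$, so it has finite length. Since $M^{(n)}=M/\mm M$ is zero in degrees at least $q$,
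\[
 \dim M_{q+1}=\sum_{i=0}^{n-1}\left(\dim M^{(i)}_{q+1}-\dim M^{(i+1)}_{q+1}\right)=\sum_{i=0}^{n-1}\left(\dim M^{(i)}_q-\dim L^{(i)}_q\right).
\]
This proves the inequality, and shows that equality holds exactly when $L^{(i)}_q=0$ for all $i$. If $\reg M\leq q-1$, this vanishing follows from repeated use of \eqref{eq:reg}.

Conversely, suppose that $L^{(i)}_q=0$ for all $i$. We prove that $\reg M^{(i)}\leq q-1$ by descending induction, the case $i=n$ being clear. Write $M^{(i)}=G/N$ over $R/(\theta_1,\ldots,\theta_i)$, with $G$ free and generated in degrees at most $q-1$ and with $N$ generated in degrees at most $q$. Put $\theta=\theta_{i+1}$. Over the polynomial ring $R/(\theta_1,\ldots,\theta_{i+1})$ we have the exact sequence
\[
 0\to L^{(i)}(-1)\to N/\theta N\to G/\theta G\to M^{(i+1)}\to 0.
\]
By induction the image $N'$ of the middle map has regularity at most $q$, so $\Tor_1(N',k)$ is zero in degrees above $q+1$. The exact sequence
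\[
 \Tor_1(N',k)\to L^{(i)}(-1)\otimes k\to N/\theta N\otimes k
\]
now shows that $L^{(i)}$ is generated in degrees at most $q$. As $L^{(i)}_q=0$, it is zero in all degrees at least $q$. Then \eqref{eq:reg} gives $\reg M^{(i)}\leq q-1$.
\end{proof}

In the rest of this section and in the next, we take $c_v$ as in \eqref{eq:lagrange}. The common zero set of $\theta_1,\ldots,\theta_i$ is then
\begin{equation} \label{eq:zero_set}
 \{(g(t_1),\ldots,g(t_n)):\deg g<n-i\}.
\end{equation}

\begin{prop}[{\bf Counting criterion}] \label{prop:count}
We have $\sum_{s\geq 1}\dim Z_s(\Gamma)\geq f(\Gamma)$, with equality if and only if $\Gamma$ is linear.
\end{prop}

\begin{proof}
We may assume $n\geq m$. The restriction of $x^A$ to the subspace \eqref{eq:zero_set} is $\prod_{a\in A}g(t_a)$. Expand this as a polynomial in the coefficients of $g$. Its coefficients are the values at $t_A$ of the monomial symmetric polynomials in $\mathcal S_{n-1-i}$, which form a basis of that space. Hence the image of $I_m$ in $R^{(i)}$ has dimension $h(n-1-i)$.

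Apply Lemma \ref{lem:cartan} with $q=m$ to $R/I$ and to $R$, noting that equality holds for $R$. Subtracting gives
\[
 \dim I_{m+1}\geq\sum_{j=0}^{n-1}h(j),
\]
with equality if and only if $\Gamma$ is linear. The space $I_{m+1}$ contains $\binom{n}{m+1}-f(\Gamma)$ square-free monomials and $m|\A|$ others. By \eqref{eq:h_stable}, the last $m$ terms of the sum contribute $m|\A|$. So the inequality reads
\[
 f(\Gamma)\leq\binom{n}{m+1}-\sum_{j=0}^{D-1}h(j)=\sum_{s=1}^{D}\left(\binom{n-s}{m}-h(D-s)\right),
\]
and Lemma \ref{lem:dictionary} completes the proof.
\end{proof}

\section{Simplicial homology of minimal obstructions} \label{sec:homology}

In a minimal obstruction, the $d$-cycles of order $s$ detect the homology of the closure in dimension $d+s-1$.

\begin{prop}[{\bf Order corresponds to dimension}] \label{prop:homology}
If $\Gamma$ is nearly linear and $1\leq s\leq D$, then
\[
 \dim Z_s(\Gamma)/B_s(\Gamma)=\binom{D-1}{s-1}\dim\tilde H_{d+s-1}(\Delta).
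\]
For $s>D$ both $Z_s(\Gamma)$ and $\tilde H_{d+s-1}(\Delta)$ are zero.
\end{prop}

\begin{proof}
The last statement follows from Lemma \ref{lem:dictionary} and the inequality $d+s-1\geq n-1$. Let $s\leq D$ and put $q=D-s$. Define $\varphi:R\to P$ by $\varphi(x_v)=\lambda_v$. By \eqref{eq:zero_set}, this map is surjective with kernel $(\theta_1,\ldots,\theta_{D-1})$. The ideal $\varphi(J)$ is generated by the forms $F_K$ with $K\in\Delta$, and is contained in $\pts$.

If $|K|\geq m+1$, the forms $\lambda_v$ with $v\in K$ span $P_1$, so $F_KP_1$ is spanned by the forms $F_{K\setminus\{v\}}$ with $v\in K$. It follows that $\varphi(J)_q$ is spanned by the $F_K$ with $K\in\Delta$ and $|K|=m+s$. Lemma \ref{lem:dictionary} therefore gives
\[
 Z_s(\Gamma)/B_s(\Gamma)\cong(\pts/\varphi(J))_q .
\]
If $I=0$ then $J=R$, and both sides of the required formula are zero. Assume that $I\neq 0$.

We claim that $\pts$ is the saturation of $\varphi(J)$. Let $p$ be a non-zero polynomial of degree at most $m$ over the algebraic closure of $k$, and let $K=\{v:p(t_v)=0\}$. Then $|K|\leq m$. Either $K\in\Delta$, in which case $F_K\in\varphi(J)$ does not vanish at $p$, or $K\in\A$ and $p$ is a multiple of $p_K$. For $A\in\A$ and $a\in A$, the ideal $\varphi(J)$ contains $F_{A\setminus\{a\}}=F_A\lambda_a$. Here $F_A(p_A)\neq 0$, and the $m$ forms $\lambda_a$ generate the ideal of the point $p_A$. So $\varphi(J)$ defines the reduced set of points, as claimed. Writing $M=R/J$, we conclude that
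\[
 Z_s(\Gamma)/B_s(\Gamma)\cong H^0_\mm(M^{(D-1)})_q .
\]

If $j<D$ then $n-j-2\geq d$. Since $\Gamma$ is nearly linear, Theorem \ref{thm:local_coh} shows that for such $j$ the module $H^j_\mm(M)$ is concentrated in degree $0$, where it has the dimension of $\tilde H_{n-j-2}(\Delta)$.

Let $E$ be the tensor product of the Koszul complex on $\theta_1,\ldots,\theta_{D-1}$ with the \v Cech complex of $M$. The term of Koszul degree $a$ and \v Cech degree $j$ is placed in cohomological degree $j-a$. Taking Koszul homology first gives the groups $H^j_\mm(H_a(\theta_1,\ldots,\theta_{D-1};M))$. By Lemma \ref{lem:cartan} these vanish when $a,j\geq 1$, so $H^0(E)=H^0_\mm(M^{(D-1)})$.

Taking \v Cech cohomology first gives a spectral sequence with terms
\[
 H^j_\mm(M)(-a)^{\binom{D-1}{a}},\qquad 0\leq a\leq D-1,\quad 0\leq j\leq D.
\]
In internal degree $q$, such a term is zero unless $a=q$ or $j=D$. The terms with $j=D$ have positive cohomological degree, so the only term of cohomological degree $0$ is $(a,j)=(q,q)$. Every differential changes $a$, raises the cohomological degree by one, and does not increase $j$. Hence no non-zero differential enters or leaves this term, and
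\[
 \dim H^0(E)_q=\binom{D-1}{q}\dim\tilde H_{n-q-2}(\Delta).
\]
As $n-q-2=d+s-1$, this is the required formula.
\end{proof}

The inequality $s\leq d$ in the next proposition is due to Adiprasito, Nevo and Samper \cite{ANS16}, who also derive it from a result of Herzog and Srinivasan. We give a different proof, which determines the case of equality.

\begin{prop}[{\bf Obstructions of highest order are spheres}] \label{prop:sphere}
Suppose that $\Gamma$ is nearly linear and that $\tilde H_{d+s-1}(\Delta)\neq 0$ for some $s\geq 1$. Then $s\leq d$. If $s=d$, then $\Delta$ is a $d$-neighborly $k$-homology sphere of dimension $2d-1$.
\end{prop}

\begin{proof}
Put $p=n-d-s$. By \eqref{eq:hochster} we have $\beta_{p,n}(R/I)\geq 1$. Since $I$ is generated in degree $d+1$ and $s\geq 1$, this forces $p\geq 2$. Since $\Gamma$ is nearly linear, every non-zero $\beta_{i,j}(R/I)$ with $i\geq 1$ has $j=n$ or $j=d+i<n$.

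Consider a pure table in the decomposition of Theorem \ref{thm:BS} which contributes to position $(p,n)$. Its degree sequence is strictly increasing and bounded by $n$, so it must be
\[
 \delta=(0,\,d+1,\,d+2,\,\ldots,\,d+p-1,\,n).
\]
If $c\leq 1$ is the coefficient of $\pi(\delta)$, then
\[
 1\leq\beta_{p,n}(R/I)=c\prod_{j=1}^{p-1}\frac{d+j}{n-d-j}=c\prod_{j=1}^{p-1}\frac{d+j}{s+j}.
\]
The product is not empty, so $s\leq d$.

If $s=d$, then $c=1$ and the whole Betti table of $R/I$ is $\pi(\delta)$. The projective dimension of $R/I$ is therefore $p$, its Hilbert series shows that its codimension is $p$, and its last Betti number is $1$. So $R/I$ is Gorenstein of Krull dimension $n-p=2d$. The complex $\Delta$ has non-zero homology and hence is not a cone. It is therefore a $k$-homology sphere, and it is $d$-neighborly by the definition of closure.
\end{proof}

\begin{remark}
Conversely, let $\Delta$ be any $d$-neighborly $k$-homology sphere of dimension $2d-1$, other than the boundary of a simplex. For $\emptyset\neq W\subsetneq V$ and $\ell\geq d$, Alexander duality gives $\tilde H_\ell(\Delta_W)\cong\tilde H^{2d-2-\ell}(\Delta_{V\setminus W})=0$. In particular all minimal non-faces have $d+1$ vertices, so $\Delta$ is the closure of a minimal obstruction. Boundaries of cyclic $2d$-polytopes give examples for every $n\geq 2d+2$.
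\end{remark}

\section{A necessary and sufficient condition for a linear resolution} \label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$1\Rightarrow 2$ and $1\Rightarrow 3$. If $\Gamma$ is linear, then every $\Gamma_W$ is linear, and Proposition \ref{prop:homology} gives $Z_s(\Gamma_W)=B_s(\Gamma_W)$ for all $s$ and $W$.

\medskip
\noindent $2\Rightarrow 1$. Suppose that $\Gamma$ is not linear, and choose a minimal $W$ such that $\Gamma_W$ is not linear. Then $\Gamma_W$ is nearly linear and $\tilde H_{d+s-1}(\Delta_W)\neq 0$ for some $s\geq 1$. Proposition \ref{prop:sphere} gives $s\leq d$, and Proposition \ref{prop:homology} gives $Z_s(\Gamma_W)\neq B_s(\Gamma_W)$. By \eqref{eq:chorded}, condition 2 fails.

\medskip
\noindent $3\Rightarrow 4$. Let $Y_0$ be the space of $(d+1)$-chains of $\Delta$, and let $Y_s$ be the subspace killed by $\partial_0,\ldots,\partial_{s-1}$. Then $\dim Y_0=f(\Gamma)$ and $Y_n=0$. The map $\partial_{s-1}$ sends $Y_{s-1}$ to $Z_s(\Gamma)$ with kernel $Y_s$. Its image contains every complete cycle $\gamma_K$ of order $s$, because $\partial_{s-2}\cdots\partial_0[K]\in Y_{s-1}$. Under condition 3 it is therefore onto, so $\dim Z_s(\Gamma)=\dim Y_{s-1}-\dim Y_s$. Summing over $s$ gives condition 4.

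\medskip
\noindent $4\Rightarrow 1$. This is Proposition \ref{prop:count}.

\medskip
For the last statement, fix $1\leq s\leq d$ and take $\A=\{A,A'\}$ with $|A\cap A'|=d-s$ and $V=A\cup A'$. Then $n=d+s+2$. For $W\neq V$ the ideal $I(\Gamma_W)$ is principal or zero, so $\Gamma$ is nearly linear. The only non-linear Betti number of $R/I$ is $\beta_{2,n}=1$, which corresponds to $\tilde H_{d+s-1}(\Delta)$. By Proposition \ref{prop:homology}, the complex $\Gamma$ is $d$-chorded of every order except $s$.
\end{proof}

The individual dimensions of the spaces $Z_s(\Gamma)$ may depend on the weights. The theorem shows that conditions 2, 3 and 4 do not.

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
The conditions are necessary by \eqref{eq:hochster}. If $\Gamma$ is not linear, choose $W$ so that $\Gamma_W$ is a minimal obstruction. By Proposition \ref{prop:sphere}, either $\Delta_W$ has homology in one of the dimensions $d,\ldots,2d-2$, or it is a $k$-homology sphere of dimension $2d-1$.

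Now let $d=2$ and let $k$ have characteristic $2$. By Remark \ref{rem:order_one}, the condition on homology says that $\Gamma$ is $2$-chorded. In a $3$-dimensional $k$-homology sphere the vertex links are connected closed surfaces of Euler characteristic $2$, so the complex is a closed $3$-manifold. Conversely, an induced closed $3$-manifold has $\tilde H_3\neq 0$ over $k$, and so prevents a linear resolution.
\end{proof}

\section{Componentwise linear ideals and all fields at once} \label{sec:cwl}

A graded ideal is {\bf componentwise linear} if, for each $j$, the ideal generated by its elements of degree $j$ has a linear resolution. For square-free monomial ideals this agrees with the definition in \cite{CF13}, by \cite{HH99}.

To treat all fields together we need weights whose differences are units. We use the cyclotomic units, as in \cite{Le77}. Choose a prime $\ell$ with $n<\ell\leq 2n$ and a primitive $\ell$th root of unity $\zeta$, and put
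\[
 \OO=\Z[\zeta],\qquad t_v=1+\zeta+\cdots+\zeta^{v-1}.
\]
For $v>w$ the difference $t_v-t_w=\zeta^wt_{v-w}$ is a unit. So the weights are distinct in $\Q(\zeta)$ and in every residue field $\kappa$ of $\OO$. Since $\OO$ is a Dedekind domain, a finitely generated $\OO$-module $C$ with torsion submodule $C_{\rm tors}$ satisfies
\begin{equation} \label{eq:torsion}
 \dim_\kappa C\otimes\kappa=\rank C+\dim_\kappa C_{\rm tors}\otimes\kappa .
\end{equation}

\begin{corollary}[{\bf Linear resolution over all fields}]
With these weights, $I(\Gamma)$ has a linear resolution over all fields if and only if the maps
\[
 (\partial_0,\ldots,\partial_{s-1}):C_d(\Gamma;\OO)\to C_{d-1}(\Delta;\OO)^s,\qquad 1\leq s\leq D,
\]
have torsion-free cokernels and the ranks of their kernels add up to $f(\Gamma)$.
\end{corollary}

\begin{proof}
The condition on ranks is Proposition \ref{prop:count} over $\Q(\zeta)$. Suppose that it holds. By \eqref{eq:torsion}, the sum of the dimensions of the kernels is still $f(\Gamma)$ over every $\kappa$ exactly when no cokernel has torsion. Every positive characteristic occurs among the fields $\kappa$.
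\end{proof}

When $d$ is large, $\Gamma$ may have far more faces than $I$ has generators. For the algorithm we therefore apply Lemma \ref{lem:cartan} to modules built from the generators.

\begin{proof}[Proof of Theorem \ref{thm:algorithm}]
The input is a list of $r$ exponent vectors of length $n$, written in binary. We may discard the generators which are not minimal. Let $I_{\leq j}$ be the ideal generated by those of degree at most $j$. Its truncation in degrees at least $j$ is the ideal generated by the elements of $I$ of degree $j$. Hence $I$ is componentwise linear if and only if $\reg I_{\leq j}\leq j$ for all $j$. By the exact sequences
\[
 0\to I_{\leq j-1}\to I_{\leq j}\to I_{\leq j}/I_{\leq j-1}\to 0
\]
and induction on $j$, this is equivalent to $\reg(I_{\leq j}/I_{\leq j-1})\leq j$ for all $j$. At most $r$ of these quotients are non-zero. Let $M=I_{\leq j}/I_{\leq j-1}$ be one of them.

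\medskip
\noindent {\bf Step 1: the presentation.} The module $M$ has a generator $e_u$ for each minimal generator $u$ of degree $j$. Its relations are generated by the following elements, all of degree at least $j+1$:
\[
 \frac{\lcm(u,u')}{u}e_u-\frac{\lcm(u,u')}{u'}e_{u'},\qquad\qquad \frac{\lcm(u,w)}{u}e_u,
\]
where $u\neq u'$ have degree $j$ and $w$ is a generator of smaller degree. We test whether each listed relation is generated by the listed relations of degree $j+1$. In a fixed multidegree $\mu$, the free module has a basis indexed by the $u$ dividing $\mu$, and the multiples of the listed relations become vectors $e_u-e_{u'}$ or $e_u$. So each test is a connectivity question in a graph on these $u$ and one extra vertex representing $0$. It takes polynomial time, and the answer does not depend on $k$. If a test fails, then $\reg M>j$ over every field, and we output $\nu(I)=0$.

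\medskip
\noindent {\bf Step 2: the count.} Otherwise Lemma \ref{lem:cartan} applies with $q=j+1$ and $c_v=1$. It gives
\begin{equation} \label{eq:test}
 \dim M_{j+2}\leq\sum_{i=0}^{n-1}\dim M^{(i)}_{j+1},
\end{equation}
with equality if and only if $\reg M\leq j$. The spaces $M_{j+1}$ and $M_{j+2}$ have monomial bases of sizes at most $nr$ and $n^2r$, which are independent of $k$ and can be listed in polynomial time. The space $M^{(i)}_{j+1}$ is the cokernel of the matrix whose columns express the elements $\theta_lu$, for $l\leq i$ and $\deg u=j$, in the basis of $M_{j+1}$. Its entries are zeros and powers $t_v^{l-1}$. Let $C^{j,i}$ be the cokernel of this matrix over $\OO$.

If \eqref{eq:test} is strict over $\Q(\zeta)$ for some $j$, then by \eqref{eq:torsion} it is strict over every $\kappa$, and we output $\nu(I)=0$. Otherwise we output
\[
 \nu(I)=\prod_{j,i}\left|C^{j,i}_{\rm tors}\right|.
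\]
In this case $I$ is componentwise linear in characteristic $0$. By \eqref{eq:torsion}, it is componentwise linear over $\kappa$ exactly when $C^{j,i}_{\rm tors}\otimes\kappa=0$ for all $j$ and $i$. A prime $p$ divides $\nu(I)$ exactly when this fails for some $\kappa$ of characteristic $p$. Since componentwise linearity depends only on the characteristic, $\nu(I)$ has the required property.

\medskip
\noindent {\bf Step 3: the running time.} As an abelian group, $C^{j,i}$ is the cokernel of an integer matrix with at most $2n^2r$ rows and columns, whose entries have absolute value at most $n^n$. Its Smith normal form can be computed in polynomial time \cite{KB79}, and this gives both the rank and the order of the torsion subgroup. There are at most $nr$ such matrices.
\end{proof}

\begin{corollary}
From the list of facets of a simplicial complex one can compute, in polynomial time, an integer which is non-zero in a field $k$ exactly when the complex is Cohen-Macaulay over $k$. The same holds for the sequentially Cohen-Macaulay property.
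\end{corollary}

\begin{proof}
Let $I$ be generated by the monomials corresponding to the complements of the facets. The complex is Cohen-Macaulay if and only if $I$ has a linear resolution \cite{ER98}, and it is sequentially Cohen-Macaulay if and only if $I$ is componentwise linear \cite{HH99}. Apply Theorem \ref{thm:algorithm}. For the first property, output $0$ if the complex is not pure.
\end{proof}

\section{Can the arithmetic be avoided?} \label{sec:no_local}

We now make precise two meanings of a purely combinatorial classification.

A sentence of {\bf counting monadic second-order logic} may quantify over faces and sets of faces of $\Gamma$, test inclusion and membership, and test the size of a set modulo fixed integers. It can express connectedness, the parity condition defining a $d$-dimensional cycle in \cite{CF13}, and the absence of chordless cycles in a graph. We use the composition theorem for this logic \cite{Co90,Ma04} in the following form. Given a sentence and a finite complex $B$, the complexes with a marked copy of $B$ fall into finitely many classes, such that the truth of the sentence in a union of two complexes glued along $B$ depends only on the classes of the two pieces.

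The second notion adapts the locally checkable proofs of G\"o\"os and Suomela \cite{GS16}, and we use their cut-and-paste method.

\begin{definition}[{\bf local criterion}]
A {\bf local criterion} of radius $\rho$ is a collection of rooted complexes whose faces are labelled by binary strings. A labelling of the faces of $\Gamma$ is {\bf accepted} if, for every vertex $v$, the labelled subcomplex induced on the vertices at distance at most $\rho$ from $v$, rooted at $v$, is isomorphic to a member of the collection. Distance is measured in the $1$-skeleton of $\Gamma$. The criterion {\bf describes} the class of complexes which have an accepted labelling.
\end{definition}

Perfect elimination orderings of chordal graphs give a local criterion, in which each vertex is labelled by its position in the ordering. In fixed dimension, any ordering of the faces can be recorded by labels of $O(\log n)$ bits. So Theorem \ref{thm:no_local} excludes every classification by an elimination ordering of faces whose rule is checked within a bounded distance.

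\begin{proof}[Proof of Theorem \ref{thm:no_local}]
Fix $\rho\geq 0$. For $0\leq a<2^q$ write $a=\sum_{i<q}\epsilon_i2^i$ in binary, and consider the presentation
\[
 \left\langle \alpha,\beta_0,\ldots,\beta_{q-1}\ \middle|\ \beta_i=\beta_{i-1}^2\ \ (1\leq i<q),\quad \alpha=\beta_0^{\epsilon_0}\cdots\beta_{q-1}^{\epsilon_{q-1}}\right\rangle .
\]
We triangulate its presentation complex as follows. Each generator is a loop of three edges at a common base vertex. Each relator is a closed edge path $w_1,\ldots,w_l$, which we fill with the triangles
\[
 w_iw_{i+1}u_i,\qquad w_{i+1}u_iu_{i+1},\qquad u_iu_{i+1}u,
\]
where $u,u_1,\ldots,u_l$ are new vertices and indices are taken modulo $l$. The resulting complex $X_a$ has $\Theta(q)$ vertices.

Let $B$ be the union of the loops $\alpha$ and $\beta_0$. Let $T$ be a product triangulation of $B\times[0,2\rho+1]$ in which every edge lies in one integer level or joins consecutive levels. Attach $X_a$ and $X_b$ to the two ends of $T$ to obtain a pure $2$-dimensional complex $\Gamma_{a,b}$.

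Up to homotopy we may collapse $T$ onto $B$ and use cellular homology. After eliminating the generators $\beta_i$ with $i\geq 1$ on both sides, two $2$-cells remain, with boundaries $\alpha-a\beta_0$ and $\alpha-b\beta_0$. So $H_2(\Gamma_{a,b};k)\neq 0$ if and only if $a=b$ in $k$.

Suppose that $a\neq b$ as integers. Then $\Gamma_{a,b}$ has no rational $2$-cycles, so it contains no hollow tetrahedron, and its closure is obtained by adding edges only. By \eqref{eq:hochster}, it is linear over $k$ if and only if $a\neq b$ in $k$. Thus $\Gamma_{a,b}\in\mathcal C$ if and only if $|a-b|=1$. In particular, for $a<a'\leq 2^q-2$,
\begin{equation} \label{eq:fooling}
 \Gamma_{a,a+1}\in\mathcal C,\qquad \Gamma_{a',a'+1}\in\mathcal C,\qquad \Gamma_{a,a'+1}\notin\mathcal C.
\end{equation}

1. Suppose that a sentence defines $\mathcal C$. For large $q$ there are $a<a'\leq 2^q-2$ such that $X_a$ and $X_{a'}$ lie in the same class of the composition theorem. The sentence then has the same truth value in $\Gamma_{a',a'+1}$ and $\Gamma_{a,a'+1}$, contrary to \eqref{eq:fooling}.

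2. Suppose that a local criterion of radius $\rho$ describes $\mathcal C$. Let $\tau$ be the number of faces of $T$, which does not depend on $q$. Suppose that each of the $2^q-1$ complexes $\Gamma_{a,a+1}$ has an accepted labelling by strings of length at most $(q-1)/\tau-1$. There are fewer than $2^{q-1}$ such labellings of $T$, so the chosen labellings agree on $T$ for some $a<a'$.

Label $\Gamma_{a,a'+1}$ using the first labelling on $X_a\cup T$ and the second on $T\cup X_{a'+1}$. Every vertex is at distance more than $\rho$ from one of the ends of $T$. Its labelled ball of radius $\rho$ therefore coincides with the corresponding ball in $\Gamma_{a,a+1}$ or in $\Gamma_{a',a'+1}$. So the labelling is accepted, contrary to \eqref{eq:fooling}. Hence, for every large $q$, some member of $\mathcal C$ with $\Theta(q)$ vertices requires a label of more than $(q-1)/\tau-1$ bits.
\end{proof}

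Theorem \ref{thm:no_local} concerns these two formal notions, and does not exclude every description that might be called combinatorial. The examples do show that any description of $\mathcal C$ must, in some form, compare integers whose number of digits is proportional to the number of vertices.

\end{document}
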